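\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Generic unique continuation]{Generic unique continuation for
quasilinear and fully nonlinear elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Unique continuation is proved, for generic smooth potentials $V$, for all
local solutions of
\[\cA u=f(x,u)+V(x)u.\]
Here $\cA$ is a uniformly elliptic operator of the form $-\dv A(x,\nabla u)$
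or $-F(D^2u)$, and neither $A$ nor $F$ is assumed to be differentiable. More
precisely, the zero set of a nontrivial solution meets every real analytic
hypersurface in a set of surface measure zero. The result applies to the
Finsler Laplacian with Hardy potential and critical Sobolev growth, and to the
operators of Pucci, Bellman and Isaacs.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $1<p<N$, $p^*=Np/(N-p)$, $0\le\mu<((N-p)/p)^p$ and $Q\in L^\infty(\R^N)$.
Xiang \cite{X} found the optimal upper bounds, at the origin and at infinity,
for finite energy solutions of
\begin{equation}\label{eq:p}
-\Delta_pu-\frac{\mu}{|x|^p}|u|^{p-2}u=Q(x)|u|^{p^*-2}u,\qquad x\in\R^N,
\end{equation}
and proved matching lower bounds for positive solutions when $Q\ge0$. See
\cite{OSV} for the resulting symmetry theorem and \cite{EMSV} for anisotropic
operators. For solutions that change sign, lower bounds meet a basic obstacle.
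When $N\ge3$ and the principal part is nonlinear, it is not known in general
whether a nontrivial solution can vanish identically near the origin, near
infinity, or on some other open set. This is the unique continuation problem.

The difficulty is that the operator has no linearization where $\nabla u=0$.
There are two reasons for this: its coefficients depend on the direction of
$\nabla u$, and for $p\ne2$ they degenerate with the length of $\nabla u$.
This paper deals with the first. It already occurs in the anisotropic version
of \eqref{eq:p} with $p=2$, which we write with an additional potential $V$
and a spectral parameter $E$:
\begin{equation}\label{eq:model}
-\Delta^Hu-\frac{\mu}{H_0(x)^2}u=Q(x)|u|^{2^*-2}u+(E+V(x))u .
\end{equation}
Here $\Delta^Hu=\dv(H(\nabla u)\nabla H(\nabla u))$ is the Finsler Laplacian,
$H\in C^2(\R^N\setminus\{0\})$ is a norm such that $D^2(H^2)$ is positive
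definite, and $H_0$ is the dual norm.

We recall what is known. For linear operators, unique continuation holds if the
leading coefficients are Lipschitz \cite{AKS,GL}. In dimension $N\ge3$ it can
fail for H\"older coefficients, by the examples of Pli\'s \cite{P} and Miller
\cite{Mi}. For positive results below the Lipschitz threshold under structural
assumptions, see Jeznach \cite{J}. When the principal part is the Laplacian,
the behavior of sign-changing solutions at a Hardy singularity is described in
\cite{FFT}.

For nonlinear principal parts the results are more limited. The $p$-Laplacian
has unique continuation in the plane, see Manfredi \cite{Mf} and Mercuri
\cite{Me1,Me2}, and for axially symmetric solutions in higher dimensions
\cite{Me2}. These proofs use quasiconformal mappings. Armstrong and Silvestre
\cite{AS} proved unique continuation for $F(D^2u)=0$ when $F$ is $C^{1,1}$
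near the origin, and Banerjee and Garofalo \cite{BG} obtained a parabolic
version. There the smoothness of $F$ reduces the problem to the linear theory.
A positively $1$-homogeneous nonlinearity is differentiable at the origin only
if it is linear. So this reduction is not available for the operators of
Pucci, Bellman and Isaacs, nor for $\Delta^H$.

We show that for all these uniformly elliptic operators an arbitrarily small
smooth potential produces unique continuation. Fix a radial function
$\varphi\in C_0^\infty(B_{1/2})$ with $0\le\varphi\le1$ and $\varphi=1$ on
$B_{1/4}$. Let $t_{j,z}$ be independent random variables, uniformly
distributed in $[-1,1]$, and put
\begin{equation}\label{eq:W}
W(x)=\sum_{j\ge2}j^{-j}\sum_{z\in\Z^N}t_{j,z}\,\varphi(8^jx-z).
\end{equation}
Since $\sum_jj^{-j}8^{jl}<\infty$ for every $l$, the function $W$ is smooth,
and each of its derivatives is bounded independently of the $t_{j,z}$.

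We say that a continuous function $u$ on an open set $U$ has a \emph{thin zero
set} if $\{u=0\}\cap S$ has surface measure zero for every real analytic
hypersurface $S\subset U$. By Fubini's theorem, $u\ne0$ almost everywhere in
that case.

\begin{theorem}\label{thm:model}
Let $N\ge3$, $Q\in L^\infty(\R^N)$, and let $\chi$ be a positive continuous
function on $\R^N$. With probability one, $V=\chi W$ has the following
property. For all $\mu,E\in\R$ and every domain $U\subset\R^N\setminus\{0\}$,
every nontrivial weak solution $u\in W^{1,2}_{\rm loc}(U)$ of \eqref{eq:model}
has a thin zero set.
\end{theorem}

The weight $\chi$ may be as small, and decay as fast, as one wishes. In
particular, for almost every such potential no nontrivial finite energy
solution vanishes identically near the origin or near infinity.

Theorem \ref{thm:model} is a special case of a general result. Let $N\ge2$,
let $\Omega\subset\R^N$ be open and let $0<\lambda\le\Lambda$. Consider
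\begin{equation}\label{eq:gen}
\cA u=f(x,u,\nu)+V(x)u,
\end{equation}
where $\nu\in\R^k$ is a parameter and $\cA$ is of one of the following two
types.
\begin{itemize}
\item[(D)] $\cA u=-\dv A(x,\nabla u)$, where $A$ is measurable in $x$,
$A(x,0)=0$, and
\[(A(x,\xi)-A(x,\xi'))\cdot(\xi-\xi')\ge\lambda|\xi-\xi'|^2,\qquad
|A(x,\xi)-A(x,\xi')|\le\Lambda|\xi-\xi'|.\]
Solutions are continuous weak solutions in $W^{1,2}_{\rm loc}$.
\item[(F)] $\cA u=-F(D^2u)$, where $F(0)=0$ and
\[\cM^-(X-X')\le F(X)-F(X')\le\cM^+(X-X').\]
Here $\cM^-(X)$ and $\cM^+(X)$ are the infimum and the supremum of
${\rm tr}(aX)$ over symmetric matrices $\lambda I\le a\le\Lambda I$.
Solutions are continuous viscosity solutions.
\end{itemize}
The function $f$ is measurable in $x$ in case (D) and continuous in case (F).
We assume that $f(x,0,\nu)=0$ and that, for every compact $\Omega'\subset\Omega$
and every $m$,
\begin{equation}\label{eq:f}
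|f(x,s,\nu)-f(x,s',\nu')|\le C(\Omega',m)\big(|s-s'|+|\nu-\nu'|\big)
\end{equation}
for $x\in\Omega'$ and $|s|,|s'|,|\nu|,|\nu'|\le m$. We take $C(\Omega',m)$ to
be the best constant.

Call a potential $V\in C(\Omega)$ \emph{good} if, for every $\nu\in\R^k$ and
every domain $U\subset\Omega$, every solution $u\not\equiv0$ of \eqref{eq:gen}
in $U$ has a thin zero set.

\begin{theorem}\label{thm:random}
Let $\cA$ and $f$ be as above, and let $V_0,\chi\in C(\Omega)$ with $\chi>0$.
Then $V_0+\chi W$ is good with probability one.
\end{theorem}

The good potentials are also generic in the sense of Baire. We give
$C^l(\Omega)$ the topology of locally uniform convergence of the derivatives
up to order $l$.

\begin{theorem}\label{thm:baire}
Let $\cA$ and $f$ be as above and let $l\in\{0,1,\dots,\infty\}$. The good
potentials contain a dense $G_\delta$ subset of $C^l(\Omega)$. For these
potentials, a solution of \eqref{eq:gen} in a domain $U\subset\Omega$ which
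vanishes on a set of positive measure vanishes identically.
\end{theorem}

Some exceptional potentials must be allowed, even for solutions that vanish on
an open set: Miller's operator is of type (D), with $f=V=0$. Analytic
hypersurfaces cannot be replaced by smooth ones, because the regular part of
the zero set of a solution of $-\Delta u=Vu$ is a smooth hypersurface when $V$
is smooth.

The results have two limitations. They say nothing about a prescribed
potential such as $V=0$. They also do not cover \eqref{eq:p} with $p\ne2$,
which remains open. In that case the difference of two solutions $u,u'$
satisfies an equation with the weight $(|\nabla u|+|\nabla u'|)^{p-2}$, and
the uniform estimates of Lemma \ref{lem:lin} below are not available.

The usual genericity arguments do not seem to apply here. The principal part
is fixed, so no dense set of good potentials is known in advance.
Transversality, as in Uhlenbeck's work \cite{U}, requires a differentiable
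Fredholm problem, whereas we impose no boundary condition and $\cA$ need not
be differentiable.

Our proof compares two counts. Up to an error $e^{-\Phi}$, bounded solutions
have at most $\exp(C\Phi^N)$ different traces on an interior sphere. Now
suppose that a solution has too many zeros. Then for suitable large $\Phi$ it
falls from $e^{-\Phi}$ to $e^{-2\Phi}$ across a layer of very small volume. On
a grid of mesh $r=\theta/\Phi$ this produces steep drops in about $r^{1-N}$
columns. A comparison principle shows that these drops impose quantitatively
independent conditions on the coefficients $t_{j,z}$. For a given trace they
occur with probability at most
$\exp(-cr^{1-N}\Phi)=\exp(-c\theta^{1-N}\Phi^N)$. For small $\theta$ this
outweighs the number of traces.

Several of these ideas have precedents. Ding and Smart \cite{DS} used a net of
solutions and a union bound to prove a probabilistic unique continuation
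theorem for the Anderson--Bernoulli model on $\Z^2$. Mandache \cite{Ma} used
metric entropy to prove instability in an inverse problem. The iteration over
nested sets in Proposition \ref{prop:entropy} is a nonlinear, pointwise
version of an argument of Babu\v ska and Lipton \cite{BL}. Bounding a
probability through the response to single-site potentials goes back to Wegner
\cite{We}.

Section 2 contains the estimates for differences of solutions and the entropy
bound. The comparison principle is proved in Section 3, and the theorems in
Section 4. We write $B_\rho(x)$ for open balls, $B_\rho=B_\rho(0)$, and
$x=(x',x_N)\in\R^{N-1}\times\R$. A domain is a connected open set, and
$|\cdot|$ denotes Lebesgue measure in the relevant dimension.

\section{Preliminary estimates}

We treat (D) and (F) together. Suppose that $\cA u=g_1$ and $\cA u'=g_2$,
where $g_1,g_2$ are bounded, and continuous in case (F). Put $w=u-u'$.

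In case (D), at points where $\nabla w\ne0$ let $e=\nabla w/|\nabla w|$ and
write
\[A(x,\nabla u)-A(x,\nabla u')=|\nabla w|(b_0e+b),\qquad b\perp e.\]
Set $a=b_0I+b\otimes e-e\otimes b$ at these points and $a=\lambda I$
elsewhere. Then $a$ is measurable, $a\xi\cdot\xi\ge\lambda|\xi|^2$ and
$|a\xi|\le2\Lambda|\xi|$. With $\cL=-\dv(a\nabla\,\cdot\,)$ we have
$\cL w=g_1-g_2$.

In case (F), we write $\cL w\le g$ for $-\cM^+(D^2w)\le g$ and $\cL w\ge g$
for $-\cM^-(D^2w)\ge g$, in the viscosity sense. We write $\cL w=g$ if both
hold. Then again $\cL w=g_1-g_2$, by the standard result on differences of
viscosity solutions; see \cite[Chapter 5]{CC} or \cite[Theorem 3.2]{CIL}.

In both cases these inequalities are unchanged when a constant is added to
$w$, and $\cL w\le g$ is equivalent to $\cL(-w)\ge-g$.

\begin{lemma}\label{lem:lin}
There are $\kappa,\alpha\in(0,1)$, $\tau>0$ and $C_0\ge1$, depending only on
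$N,\lambda,\Lambda$, such that the following statements hold for all
$\delta,\gamma\ge0$. In \textup{(ii)--(iv)} the balls have an arbitrary common
center and are contained in $B_4(0)$.
\begin{itemize}
\item[(i)] Let $U\subset B_4(0)$ be open and $w\in C(\overline U)$. If
$\cL w\le\kappa(|w|+\delta)$ in $U$ and $w\le\delta$ on $\partial U$, then
$w\le2\delta$ in $U$.
\item[(ii)] If $|w|\le\delta$ and $-2\delta\le\cL w\le2\delta$ in $B_\rho$,
then $\osc_{B_{s\rho}}w\le C_0s^\alpha\delta$ for $0<s\le1$.
\item[(iii)] If $z\ge0$ and $\cL z\ge-\kappa z-\gamma$ in $B_{8\rho}$, then
\[\Big(\frac1{|B_{2\rho}|}\int_{B_{2\rho}}z^\tau\Big)^{1/\tau}
\le C_0\Big(\min_{\overline B_\rho}z+\rho^2\gamma\Big).\]
If also $\cL z\le\kappa z+\gamma$ in $B_{2\rho}\setminus\overline B_{\rho/2}$,
then $\max_{\partial B_\rho}z$ satisfies the same bound.
\item[(iv)] If $z\ge0$ and $\cL z\ge\gamma-\kappa z$ in $B_\rho$, then
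$z\ge\rho^2\gamma/C_0$ in $B_{\rho/4}$.
\end{itemize}
\end{lemma}

\begin{proof}
We use the maximum principle, the local maximum principle, the weak Harnack
inequality and the interior H\"older estimate. For (D) see
\cite[Theorems 8.16--8.18 and 8.22]{GT}, and for (F) see
\cite[Theorems 3.6 and 4.8, Proposition 4.10]{CC}.

In (i), suppose that $M=\max w>\delta$. On $\{w>\delta\}$ we have
$\cL w\le2\kappa M$. The maximum principle gives $M\le\delta+C\kappa M$, so
$M\le2\delta$ if $\kappa$ is small. Statement (ii) is the H\"older estimate.

Consider (iii) and (iv) first without the terms $\kappa z$. Then (iii) is the
weak Harnack inequality, followed by the local maximum principle in the balls
$B_{\rho/2}(x)$, $x\in\partial B_\rho$. In (iv) we may take $\rho=1$. In case
(F), compare $z$ with $c\gamma(1-|x|^2)$. In case (D), let
$\psi\in W^{1,2}_0(B_1)$ solve $\cL\psi=\mathbf 1_{B_{1/4}}$, so that
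$z\ge\gamma\psi\ge0$. Testing with a fixed cut-off function gives
$\|\nabla\psi\|_2\ge c$. Testing with $\psi$ then gives
$\int_{B_{1/4}}\psi\ge\lambda c^2$. By the weak Harnack inequality with
exponent $1$, $\psi$ is bounded below in $B_{1/4}$ by a positive constant.

The terms $\kappa z$ are removed by adding a variable $t$. Let
$\omega=\sqrt{\kappa/\lambda}\le1/4$, and extend the matrix $a$ by the
diagonal entry $\lambda$ in case (D). If $\cL z\ge g-\kappa z$, then
$\cL(z\cos\omega t)\ge g\cos\omega t$ for $|t|<4$. If $\cL z\le g+\kappa z$,
then $\cL(z\cosh\omega t)\le g\cosh\omega t$. In case (F) this follows by
restricting the infimum and the supremum in $\cM^\pm$ to block diagonal
matrices with last entry $\lambda$. Both factors lie in $[1/2,2]$, so the
estimates just proved, in dimension $N+1$, give (iii) and (iv).
\end{proof}

In the rest of this section $\cA$ and $f$ are defined on $B_4$, $m\ge1$ is
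fixed, and
\begin{equation}\label{eq:small}
|f(x,s,\nu)-f(x,s',\nu')|\le\frac\kappa2\big(|s-s'|+|\nu-\nu'|\big)
\end{equation}
for $x\in B_4$, $|s|,|s'|\le1$ and $|\nu|,|\nu'|\le m$. A triple $(V,\nu,u)$
is \emph{admissible} if $V\in C(B_4)$, $u$ solves \eqref{eq:gen} in $B_4$, and
\[|V|\le\kappa/2,\qquad|\nu|\le m,\qquad|u|\le1.\]
For two admissible triples, $w=u-u'$ satisfies
\begin{equation}\label{eq:diff}
\cL w=h+(V-V')u',\qquad|h|\le\kappa\big(|w|+|\nu-\nu'|\big).
\end{equation}
Taking $(V,\nu,0)$ as the second triple gives $\cL u=h$ with
$|h|\le\kappa|u|$.

By Lemma \ref{lem:lin}(ii), admissible solutions therefore satisfy a uniform
local H\"older estimate. This gives the following \emph{compactness property}.
If $(V_n,\nu_n,u_n)$ are admissible and $V_n\to V$ uniformly, then along a
subsequence $\nu_n\to\nu$, $u_n\to u$ locally uniformly, and $(V,\nu,u)$ is
admissible. In case (F) the limit is a solution by the stability of viscosity
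solutions. In case (D), Caccioppoli's inequality for \eqref{eq:diff} shows
that the subsequence also converges in $W^{1,2}_{\rm loc}$.

\begin{proposition}\label{prop:entropy}
Let $V_*$ be a function on $\Sigma=B_4\setminus\overline B_2$ and let
$\Phi\ge1$. There is a set $\mathcal T\subset C(\partial B_3)\times\R^k$ with
at most $\exp(C_1\Phi^N)$ elements such that, for every admissible $(V,\nu,u)$
with $V=V_*$ on $\Sigma$, some $(u_0,\nu_0)\in\mathcal T$ satisfies
\[|u-u_0|\le e^{-\Phi}\ \text{ on }\partial B_3,\qquad
|\nu-\nu_0|\le e^{-\Phi}.\]
The constant $C_1$ depends only on $N,\lambda,\Lambda,k,m$.
\end{proposition}

\begin{proof}
Let $\delta=e^{-\Phi}$ and $d_i=2^{1-i}$. Let $n$ be the least integer with
$d_n\le\delta$, so that $3\le n\le4\Phi$. Put $\rho=1/(2n)$ and
\[\Sigma_i=\big\{x:\big||x|-3\big|\le1-(i+1)\rho\big\},\qquad0\le i\le n.\]
First divide the triples into at most $e^{C\Phi}$ classes, in each of which
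$|\nu-\nu'|\le\delta/4$. We refine this partition $n$ times, in such a way
that after $i$ steps
\begin{equation}\label{eq:ind}
|u-u'|\le d_i\quad\text{on }\Sigma_i
\end{equation}
for any two members of a class. For $i=0$ this is clear.

Suppose that \eqref{eq:ind} holds for some $i<n$, and fix a class. Since
$V=V'$ on $\Sigma$ and $d_i>\delta$, Lemma \ref{lem:lin}(ii) applies to $u-u'$
in each ball $B_\rho(x)\subset\Sigma_i$ with $x\in\partial\Sigma_{i+1}$. For a
fixed small $s$ it gives
\[\osc_{B_{s\rho}(x)}(u-u')\le d_i/8.\]
Cover $\partial\Sigma_{i+1}$ by at most $C\rho^{1-N}$ such balls
$B_{s\rho}(x)$. At each center, the values of the members of the class lie in
an interval of length $d_i$. Divide it into eight equal intervals, and
subdivide the class according to the intervals in which these values lie. This
gives at most $8^{C\rho^{1-N}}$ subclasses.

Two members of a subclass satisfy $|u-u'|\le d_i/4$ on $\partial\Sigma_{i+1}$,
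and $|\nu-\nu'|\le d_i/4$. By \eqref{eq:diff} and Lemma \ref{lem:lin}(i),
$|u-u'|\le d_i/2$ on $\Sigma_{i+1}$. This is \eqref{eq:ind} for $i+1$.

After $n$ steps there are at most
$\exp(C\Phi+Cn\rho^{1-N})\le\exp(C_1\Phi^N)$ classes. Since
$\partial B_3\subset\Sigma_n$, it suffices to take one member of each.
\end{proof}

The next lemma finds a ball on which a solution does not vanish. Its radius is
only logarithmically small in terms of the size of the solution.

\begin{lemma}\label{lem:ball}
There is $c_1=c_1(N,\lambda,\Lambda)>0$ with the following property. Let
$(V,\nu,u)$ be admissible, $\Phi\ge1$, $0<r\le1$, and let $x\in B_1$ satisfy
$|u(x)|\ge e^{-\Phi}$. Then there is $y$ with $|y-x|\le r$ such that
$|u|\ge|u(x)|/2$ in $B_{c_1r/\Phi}(y)$.
\end{lemma}

\begin{proof}
Let $\rho=r/(2\Phi)$ and start from $y=x$. If $B_\rho(y)$ contains a point
where $|u|>2|u(y)|$, move $y$ to that point and repeat. Since $|u|\le1$, there
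are at most $\Phi/\log2<2\Phi$ moves. At the end $|y-x|\le r$,
$|u(y)|\ge|u(x)|$, and $|u|\le2|u(y)|$ in $B_\rho(y)$. By Lemma
\ref{lem:lin}(ii), the oscillation of $u$ in $B_{s\rho}(y)$ is at most
$|u(y)|/2$ for a fixed small $s$.
\end{proof}

\section{Comparison principle}

Suppose that a function is driven by many separated sources, each of one sign.
We show that the strength of every source is controlled by the boundary values
together with one point value near each source. Different sources may have
different signs, and the estimate does not depend on their number.

\begin{theorem}\label{thm:comp}
There are an integer $K\ge16$ and constants $r_0\in(0,1)$ and $\beta,C>0$,
depending only on $N,\lambda,\Lambda$, with the following property. Let
$0<\sigma\le r\le r_0$, and let $\overline B_{Kr}(x_i)$ be finitely many
disjoint closed balls in $B_3$. Let $g_i\ge0$ be continuous, supported in
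$B_r(x_i)$, and at least $1$ on some ball $B_\sigma(y_i)$. Suppose that
$s_i\in\R$, $\delta>0$, and that $w\in C(\overline B_3)$ satisfies
\[\cL w=h+\sum_is_ig_i,\qquad|h|\le\kappa(|w|+\delta)\qquad\text{in }B_3.\]
If $|w|\le\delta$ on $\partial B_3$ and $|w(x_i)|\le\delta$ for all $i$, then
\[|s_i|\le C\sigma^{-\beta}\delta\qquad\text{for all }i.\]
\end{theorem}

\begin{proof}
Fix an integer $I\ge24C_0$, put $K=2\cdot8^I$, and choose $r_0$ with
$24C_0(Kr_0)^2\le1$. Let $M$ be the larger of $\delta$ and the maximum of
$|w|$ on the spheres $\partial B_{Kr}(x_i)$.

\emph{Step 1. If $s_i>0$, there is a radius $R_i\in[2r,Kr)$ such that}
\begin{equation}\label{eq:sphere}
w\le\delta+M/4\qquad\text{on }\partial B_{R_i}(x_i).
\end{equation}
In $B_{Kr}(x_i)$ we have $\cL w\ge-\kappa(|w|+M)$. Lemma \ref{lem:lin}(i),
applied to $-w$, gives
\begin{equation}\label{eq:lower}
w\ge-2M\qquad\text{in }B_{Kr}(x_i).
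\end{equation}
For $0\le l\le I$ let $\rho_l=2\cdot8^lr$, and let $m_l$ be the minimum of $w$
on $\overline B_{\rho_l}(x_i)$. Since $w(x_i)\le\delta$,
\[\delta\ge m_0\ge m_1\ge\dots\ge m_I\ge-2M.\]
Hence $m_l-m_{l+1}\le3M/I$ for some $l<I$. The function $z=w-m_{l+1}$ is
nonnegative in $B_{8\rho_l}(x_i)$, and $|h|\le\kappa z+3M$ there. The source
$s_ig_i$ is nonnegative and vanishes outside $B_{\rho_l/2}(x_i)$. So both
hypotheses of Lemma \ref{lem:lin}(iii) hold, and
\[\max_{\partial B_{\rho_l}(x_i)}z\le C_0\Big(\frac{3M}I+3(Kr)^2M\Big)
\le\frac M4 .\]
As $m_{l+1}\le\delta$, this proves \eqref{eq:sphere} with $R_i=\rho_l$.

\emph{Step 2. We have $M\le4\delta$.} Let
\[U=B_3\setminus\bigcup_{s_i>0}\overline B_{R_i}(x_i).\]
All sources that remain in $U$ are nonpositive, so
$\cL w\le\kappa(|w|+\delta)$ in $U$. By Step 1, $w\le\delta+M/4$ on
$\partial U$. Lemma \ref{lem:lin}(i) gives $w\le2\delta+M/2$ in $U$, and $U$
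contains every sphere $\partial B_{Kr}(x_i)$. The hypotheses are invariant
under $(w,h,s_i)\mapsto(-w,-h,-s_i)$, so $-w$ satisfies the same bound on
these spheres. Therefore $M\le2\delta+M/2$.

\emph{Step 3. The bound for $s_i$.} By symmetry we may assume $s_i>9\delta$.
By \eqref{eq:lower} and Step 2, $z=w+8\delta$ is nonnegative in $B_{8r}(x_i)$.
Moreover,
\[z(x_i)\le9\delta,\qquad\cL z\ge s_ig_i-\kappa z-9\delta
\quad\text{in }B_{8r}(x_i).\]
The first part of Lemma \ref{lem:lin}(iii), with $\rho=r$, yields
\[\inf_{B_{\sigma/4}(y_i)}z\le18C_0(8r/\sigma)^{N/\tau}\delta .\]
By Lemma \ref{lem:lin}(iv) this infimum is at least
$\sigma^2(s_i-9\delta)/C_0$. The theorem follows with $\beta=2+N/\tau$.
\end{proof}

\section{Proofs of main results}

We first cover the potentials that are not good by countably many closed sets.
We then show that each of these sets has probability zero. Theorems
\ref{thm:random} and \ref{thm:baire} follow, and Theorem \ref{thm:model} is
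deduced last.

Consider the countably many quintuples $q=(x_0,v,m,\rho,\eta)$ with
\[x_0\in\mathbb Q^N,\quad v\in\mathbb Q^N\setminus\{0\},\quad
m\in\{1,2,\dots\},\quad\rho,\eta\in\mathbb Q\cap(0,1/(8N)),\]
such that, with $R=2|v|$,
\begin{equation}\label{eq:q}
\overline B_{4R}(x_0)\subset\Omega,\qquad
R^2\,C\big(\overline B_{4R}(x_0),m\big)\le\kappa/2 .
\end{equation}
For each $v$ fix an orthogonal matrix $O$ with $Oe_N=v/|v|$, and rescale by
\begin{equation}\label{eq:scale}
\tilde u(x)=m^{-1}u(x_0+ROx),\qquad\tilde V(x)=R^2V(x_0+ROx).
\end{equation}
This transforms \eqref{eq:gen} into an equation of the same type on $B_4$,
with the same $\lambda,\Lambda$. Its nonlinearity
$R^2m^{-1}f(x_0+ROx,ms,\nu)$ satisfies \eqref{eq:small}.

Let $Y=[-\rho,\rho]^{N-1}$. Let $\Psi$ be the set of holomorphic functions on
the polydisc $\{z\in\mathbb C^{N-1}:\max_i|z_i|<2\rho\}$ which are real at
real points and have modulus at most $1/8$. For $\psi\in\Psi$ and
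$u\in C(B_4)$ put
\[G(u,\psi)=\big\{x'\in Y:\ u(x',\psi(x'))=0,\ \
|u(x',\psi(x')-\tfrac12)|\ge\eta\big\}.\]
Define $\cB_q$ as the set of $V\in C(\Omega)$ for which there are an
admissible triple $(\tilde V,\nu,\tilde u)$ and $\psi\in\Psi$ with
$|G(\tilde u,\psi)|\ge\eta$.

\begin{lemma}\label{lem:cover}
Each $\cB_q$ is closed in $C(\Omega)$. Every potential that is not good
belongs to some $\cB_q$.
\end{lemma}

\begin{proof}
Let $V_n\in\cB_q$ converge to $V$. By the compactness property and Montel's
theorem, we may assume that the corresponding $\nu_n,\tilde u_n,\psi_n$
converge to $\nu,\tilde u,\psi$, where $(\tilde V,\nu,\tilde u)$ is admissible
and $\psi\in\Psi$. The points that lie in infinitely many of the sets
$G(\tilde u_n,\psi_n)$ form a set of measure at least $\eta$, and they all lie
in $G(\tilde u,\psi)$. So $V\in\cB_q$.

Now let $u\not\equiv0$ solve \eqref{eq:gen} in a domain $U$, and let
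$S\subset U$ be an analytic hypersurface on which the zeros of $u$ have
positive measure. Choose $x_*\in S$ such that they have positive measure in
every neighborhood of $x_*$ in $S$. We may assume that $x_*\in\supp u$.
Indeed, otherwise $U\setminus\supp u$ is not empty. Since $U$ is connected,
this set then contains a ball whose boundary lies in $U$ and meets $\supp u$.
We replace $S$ by that sphere and $x_*$ by a point of contact.

Choose an integer $m$ that bounds $|\nu|$, and bounds $|u|$ in a neighborhood
of $x_*$. There are arbitrarily small rational vectors $v$, not tangent to $S$
at $x_*$, such that $u(x_*-v)\ne0$. If $v$ is small and $x_0$ is close to
$x_*$, then \eqref{eq:q} holds and $(\tilde V,\nu,\tilde u)$ is admissible.
Near $x_*$ the hypersurface $S$ is an analytic graph in the direction $v$.
Take $\rho$ small, and then a rational point $x_0$ sufficiently close to
$x_*$. In the coordinates \eqref{eq:scale}, $S$ then contains the graph of
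some $\psi\in\Psi$, and $x_*$ lies on this graph over an interior point of
$Y$. Since $u(x-v)$ is bounded away from zero for $x$ near $x_*$, we have
$|G(\tilde u,\psi)|\ge\eta$ for small $\eta$.
\end{proof}

\begin{proposition}\label{prop:null}
Let $V_0,\chi\in C(\Omega)$ with $\chi>0$. For every $q$, the event
$V_0+\chi W\in\cB_q$ has probability zero.
\end{proposition}

We set up the proof and divide it into three lemmas. Work in the coordinates
\eqref{eq:scale} and drop the tildes. On $B_4$ the potential has the form
\[V(x)=V_0(x)+\chi(x)\sum_{j\ge2}j^{-j}\sum_{y\in\Gamma_j}
t_{j,y}\,\varphi\Big(\frac{x-y}{\sigma_j}\Big).\]
Here $\Gamma_j$ is a rotated and translated cubic lattice of mesh
$\sigma_j=8^{-j}/R$, and $\chi\ge\varepsilon$ on $B_4$ for some
$\varepsilon>0$. The potential depends continuously on the coefficients in the
product topology, so the event in Proposition \ref{prop:null} is closed. By
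Fubini's theorem we may fix all $t_{j,y}$ with
$B_{\sigma_j/2}(y)\not\subset B_2$. Then $V$ is fixed on
$B_4\setminus\overline B_2$, and probabilities refer to the remaining
coefficients.

Let $\theta$ be a small negative power of $2$, to be chosen at the end. For
each $j$ write
\[\Phi=2^j,\qquad L=j\log j,\qquad\delta=e^{-2\Phi},\qquad
r=\theta/\Phi,\qquad\sigma=\sigma_j=\Phi^{-3}/R.\]
Thus $j^{-j}=e^{-L}$. The number $e^L$ eventually exceeds every fixed power of
$\Phi$, while $L/\Phi\to0$ and $\sum_j1/L=\infty$. Below, ``large $j$'' may
depend on all the fixed quantities, including $\theta$, but not on the
solution or on the random coefficients.

Let $\psi\in\Psi$, $\zeta\in[0,r)^N$ and $x'\in(\zeta'+r\Z^{N-1})\cap Y$. The
\emph{column} over $x'$ consists of the \emph{top point} $(x',\psi(x'))$ and
the \emph{inner points}
\[(x',\psi(x')-\zeta_N-ir),\qquad i=0,1,\dots,1/(2r).\]
For large $j$ all these points lie in $B_{7/8}$. The first lemma is a form of
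the classical entropy bound for analytic functions \cite{KT}.

\begin{lemma}\label{lem:grid}
For large $j$ there is a family $\mathcal X_j$ of at most $\exp(C_2\Phi^N)$
subsets of $B_1$, each with at most $C_2r^{-N}$ points, with the following
property. For all $\psi$ and $\zeta$, some $X\in\mathcal X_j$ contains a point
within distance $\delta^{2/\alpha}$ of each point of each column. The constant
$C_2$ depends only on $N$ and $\alpha$.
\end{lemma}

\begin{proof}
The Taylor coefficients of $z\mapsto\psi(2\rho z)$ are real and bounded by
$1$. Truncate the series at degree $C\Phi$ and round the coefficients to
multiples of $e^{-C\Phi}$, with $C=C(N,\alpha)$ large. The resulting
polynomial $\hat\psi$ satisfies $|\hat\psi-\psi|\le\delta^{3/\alpha}$ on
$[-3\rho/2,3\rho/2]^{N-1}$. Also round $\zeta$ to a point
$\hat\zeta\in\delta^{3/\alpha}\Z^N$. There are $O(\Phi^{N-1})$ coefficients,
so there are at most $\exp(C_2\Phi^N)$ pairs $(\hat\psi,\hat\zeta)$.

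For each pair, form the columns over all $x'\in\hat\zeta'+r\Z^{N-1}$ and let
$X$ be the set of their points in $B_1$. The functions in $\Psi$ are uniformly
Lipschitz on the above cube. So each original point has moved by at most
$C(\rho,N)\delta^{3/\alpha}\le\delta^{2/\alpha}$.
\end{proof}

Let $K$ be as in Theorem \ref{thm:comp}, $K_1=8K+1$ and $c_2=1/(8K_1^N)$. A
\emph{pattern of order $j$} consists of a set $X\in\mathcal X_j$ and a finite
family of quadruples $(x_i,y_i,a_i,b_i)$ such that
\begin{itemize}
\item $x_i\in X$, and the balls $\overline B_{4Kr}(x_i)$ are disjoint;
\item $y_i\in\Gamma_j$ and $|y_i-x_i|\le3r$;
\item $a_i,b_i$ are integers in $[\Phi,2\Phi]$, and
\end{itemize}
\begin{equation}\label{eq:pattern}
b_i-a_i\ge8L,\qquad\sum_i(b_i-a_i)\ge c_2\eta\,\theta^{1-N}\Phi^N.
\end{equation}
A function $u$ \emph{realizes} the pattern if, for every $i$,
\begin{equation}\label{eq:realize}
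|u(x_i)|\le2e^{-b_i},\qquad|u|\ge e^{-a_i-2}\quad\text{in }B_{\sigma/2}(y_i).
\end{equation}

\begin{lemma}\label{lem:realize}
Let $(V,\nu,u)$ be admissible, and suppose that $|G(u,\psi)|\ge\eta$ for some
$\psi\in\Psi$. Then $u$ realizes a pattern of order $j$ for infinitely many
$j$.
\end{lemma}

\begin{proof}
The layers
\[D_j=\{x\in B_1:e^{-2\Phi}<|u(x)|\le e^{-\Phi}\},\qquad\Phi=2^j,\]
are pairwise disjoint, so $\sum_j|D_j|<\infty$. Since $\sum_j1/L=\infty$,
there are infinitely many $j$ with
\begin{equation}\label{eq:layer}
|D_j|\le\frac{\eta\theta}{64L}.
\end{equation}
Fix a large $j$ of this kind and put $P=\Phi/(32L)\ge1$.

\emph{Step 1. Choice of the columns.} Let $n_1(\zeta)$ be the number of
columns over points of $G=G(u,\psi)$, and let $n_2(\zeta)$ be the number of
inner points that lie in $D_j$. The mean of $n_1$ over $\zeta\in[0,r)^N$ is
$r^{1-N}|G|$. The mean of $n_2$ is at most $r^{-N}|D_j|$, because
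$(x',s)\mapsto(x',\psi(x')-s)$ preserves measure. Since $rP=\theta/(32L)$,
\eqref{eq:layer} shows that for some $\zeta$
\[n_1(\zeta)-n_2(\zeta)/P\ge\eta r^{1-N}/2.\]
Call a column useful if it lies over $G$ and has at most $P$ points in $D_j$.
A useful column contributes at most $1$ to the left side, and any other column
contributes at most $0$. So there are at least $\eta r^{1-N}/2$ useful
columns.

\emph{Step 2. Steep steps.} Consider a useful column. At its top point $u=0$.
Its lowest point is within distance $r$ of $(x',\psi(x')-1/2)$, so there
$|u|\ge\eta/2>e^{-\Phi}$ by the H\"older estimate. Hence the column contains
consecutive points $p_0,\dots,p_l$ such that
\[|u(p_0)|>e^{-\Phi},\qquad p_1,\dots,p_{l-1}\in D_j,\qquad
|u(p_l)|\le e^{-2\Phi}.\]
We have $l\le P+1\le2P$. Put $\ell_0=\Phi$, $\ell_l=2\Phi$, and
$\ell_n=\lfloor-\log|u(p_n)|\rfloor$ for $0<n<l$. These are integers in
$[\Phi,2\Phi]$, and
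\begin{equation}\label{eq:step}
|u(p_{n-1})|\ge e^{-\ell_{n-1}-1},\qquad|u(p_n)|\le e^{-\ell_n}
\qquad(1\le n\le l).
\end{equation}
Call the step from $p_{n-1}$ to $p_n$ steep if its increment
$\ell_n-\ell_{n-1}$ is at least $8L$. All increments add up to $\Phi$, and
those of the other steps add up to at most $16LP=\Phi/2$. So the steep
increments in all useful columns add up to at least
\[\frac{\eta r^{1-N}}2\cdot\frac\Phi2=\frac14\,\eta\,\theta^{1-N}\Phi^N .\]

\emph{Step 3. Separation.} Label each inner point by its $N$ integer indices
modulo $K_1$. Label each top point by the word ``top'' and its $N-1$ indices
modulo $K_1$. There are at most $2K_1^N$ labels, and distinct points with the
same label are at least $K_1r$ apart. For some label, the steep steps whose
endpoint $p_n$ carries that label have total increment at least
$c_2\eta\theta^{1-N}\Phi^N$. We keep only these steps.

\emph{Step 4. The pattern.} Let $X$ be given by Lemma \ref{lem:grid}. For each
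step that we kept, put $a=\ell_{n-1}$ and $b=\ell_n$, and choose $x\in X$ with
$|x-p_n|\le\delta^{2/\alpha}$. For large $j$ the points $x$ are more than
$8Kr$ apart. By \eqref{eq:step} and the H\"older estimate,
\[|u(x)|\le e^{-b}+C\delta^2\le2e^{-b}.\]
Since $|u(p_{n-1})|>e^{-2\Phi}$, Lemma \ref{lem:ball} gives a ball of radius
$c_1r/(2\Phi)$, centered within distance $r$ of $p_{n-1}$, on which
$|u|\ge e^{-a-1}/2\ge e^{-a-2}$. This radius is of order $\Phi^{-2}$, whereas
$\sigma$ is of order $\Phi^{-3}$. Let $y$ be a point of $\Gamma_j$ nearest to
the center. For large $j$ the ball contains $B_{\sigma/2}(y)$, and
$|y-x|\le3r$. The quadruples $(x,y,a,b)$ form a pattern realized by $u$.
\end{proof}

Let $\mathcal T_j$ be the set given by Proposition \ref{prop:entropy} for the
fixed potential on $B_4\setminus\overline B_2$, with $3\Phi$ in place of
$\Phi$. For a pattern $\pi$ of order $j$ and $T=(u_0,\nu_0)\in\mathcal T_j$,
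let $\mathcal E(\pi,T)$ be the following event: there is an admissible triple
$(V,\nu,u)$ such that $u$ realizes $\pi$ and
\begin{equation}\label{eq:trace}
|u-u_0|\le e^{-3\Phi}\ \text{ on }\partial B_3,\qquad
|\nu-\nu_0|\le e^{-3\Phi}.
\end{equation}
This event is closed, by the compactness property.

\begin{lemma}\label{lem:prob}
For large $j$, every pattern $\pi$ of order $j$ and every $T\in\mathcal T_j$,
\[\mathbb P\big(\mathcal E(\pi,T)\big)\le\prod_i5e^{2L-(b_i-a_i)}.\]
\end{lemma}

\begin{proof}
The points $y_i$ are distinct and $B_{\sigma/2}(y_i)\subset B_2$, so the
coefficients $t_i=t_{j,y_i}$ are still random. Fix all other coefficients. For
each vector $t=(t_i)$ in the resulting section of $\mathcal E(\pi,T)$, choose
a triple $(V_t,\nu_t,u_t)$ as in the definition of the event.

Since $e^{-b_i}\ge\delta$, the interval $[-2e^{-b_i},2e^{-b_i}]$ is covered by
at most $5e^{-b_i}/\delta$ intervals of length $\delta$. Divide the section
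into at most $\prod_i5e^{-b_i}/\delta$ parts, according to the intervals that
contain the values $u_t(x_i)$.

Let $t$ and $t'$ lie in the same part and let $w=u_t-u_{t'}$. Then
$|w(x_i)|\le\delta$ for all $i$. By \eqref{eq:trace}, also $|w|\le\delta$ on
$\partial B_3$ and $|\nu_t-\nu_{t'}|\le\delta$. By \eqref{eq:realize},
$u_{t'}$ has constant sign in each ball $B_{\sigma/2}(y_i)$. Hence
\[(V_t-V_{t'})u_{t'}=\sum_is_ig_i,\]
where
\[g_i(x)=\frac{\chi(x)}\varepsilon\,e^{a_i+2}\,|u_{t'}(x)|\,
\varphi\Big(\frac{x-y_i}\sigma\Big),\qquad
s_i=\pm\varepsilon e^{-L-a_i-2}(t_i-t_i').\]
The function $g_i$ is nonnegative, supported in $B_{4r}(x_i)$, and at least
$1$ on $B_{\sigma/4}(y_i)$. In view of \eqref{eq:diff}, Theorem \ref{thm:comp}
applies with $4r$ and $\sigma/4$ in place of $r$ and $\sigma$. For large $j$
it gives
\[|t_i-t_i'|\le C\varepsilon^{-1}\sigma^{-\beta}e^{L+a_i}\delta
\le e^{2L+a_i}\delta\qquad\text{for all }i.\]
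So each part is contained in a box of probability at most
$\prod_ie^{2L+a_i}\delta$. Multiply by the number of parts and integrate over
the other coefficients.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:null}]
Let $\mathcal E_j$ be the union of the events $\mathcal E(\pi,T)$ over all
patterns of order $j$ and all $T\in\mathcal T_j$. Let $j$ be large. If $\pi$
has $n$ quadruples, then Lemma \ref{lem:prob} and \eqref{eq:pattern} give
\[\mathbb P\big(\mathcal E(\pi,T)\big)
\le\prod_i5e^{-2L}e^{-(b_i-a_i)/2}
\le(5e^{-2L})^n\exp\Big(-\frac{c_2\eta}2\theta^{1-N}\Phi^N\Big).\]
For a given $X\in\mathcal X_j$, the number of possible quadruples is at most
$Cr^{-N}\sigma^{-N}\Phi^2\le e^L$. So there are at most $e^{nL}$ patterns with
this set $X$ and $n$ quadruples. Since $\sum_{n\ge1}(5e^{-L})^n\le1$, summing
over $X$ and $T$ gives
\[\mathbb P(\mathcal E_j)\le
\exp\Big(\Big(3^NC_1+C_2-\frac{c_2\eta}2\theta^{1-N}\Big)\Phi^N\Big).\]
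The constants $C_1,C_2,c_2$ do not depend on $\theta$, and $N\ge2$. We now
choose $\theta$ so small that the right side is at most $\exp(-\Phi^N)$. By
the Borel--Cantelli lemma, almost surely only finitely many $\mathcal E_j$
occur. If the potential belongs to $\cB_q$, then infinitely many occur, by
Lemma \ref{lem:realize} and Proposition \ref{prop:entropy}. This proves the
proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:random}]
There are countably many quintuples $q$. By Proposition \ref{prop:null},
almost surely $V_0+\chi W$ belongs to none of the sets $\cB_q$. By Lemma
\ref{lem:cover} it is then good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:baire}]
Each set $\cB_q\cap C^l(\Omega)$ is closed in $C^l(\Omega)$. Let
$V_0\in C^l(\Omega)$. For every $\varepsilon>0$, Proposition \ref{prop:null}
gives a choice of coefficients for which $V_0+\varepsilon W\notin\cB_q$. These
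potentials tend to $V_0$ in $C^l(\Omega)$ as $\varepsilon\to0$, because the
bounds on the derivatives of $W$ do not depend on the coefficients. Hence
$\cB_q\cap C^l(\Omega)$ is nowhere dense. The theorem follows from Lemma
\ref{lem:cover} and Baire's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:model}]
The field $A=\nabla(H^2/2)$ satisfies (D), since $D^2(H^2)$ is continuous,
positive definite and homogeneous of degree zero away from the origin. On
$\Omega=\R^N\setminus\{0\}$ the function
\[f(x,s,\nu)=\frac{\mu}{H_0(x)^2}s+Es+Q(x)|s|^{2^*-2}s,\qquad\nu=(\mu,E),\]
satisfies \eqref{eq:f}. Let $u\in W^{1,2}_{\rm loc}(U)$ be a weak solution of
\eqref{eq:model}. As in Section 2, it solves a linear equation
$-\dv(a\nabla u)=cu$ with $a$ bounded and uniformly elliptic and
$c\in L^{N/2}_{\rm loc}(U)$. The iteration of Brezis and Kato \cite{BK} gives
$u\in L^s_{\rm loc}$ for all $s<\infty$. The same then holds for $c$, so $u$
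is continuous by the De Giorgi--Nash--Moser theorem. Now apply Theorem
\ref{thm:random} with $V_0=0$.
\end{proof}

\end{document}
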